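\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{IntroA}{Corollary \ref{pavlov}}
\newtheorem*{IntroB}{Theorem \ref{criterion}}
\newtheorem*{IntroC}{Theorem \ref{count}}
\newtheorem*{IntroD}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[On subshifts with few forbidden words]{On subshifts with few forbidden words: a short proof of intrinsic ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov showed that a subshift whose forbidden list grows slowly enough has a unique measure of maximal entropy, and that this measure has the K-property. We give a short proof which uses no form of specification.

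The key observation is that both conclusions hold for any subshift of entropy $h$ with at most $Ce^{nh}$ words of each length $n$, as soon as $C<2$. An elementary counting argument of Bui and Rosenfeld supplies such a $C$, under a hypothesis weaker than Pavlov's.

We also recover Pavlov's Gibbs bounds, show that the measure is Bernoulli, and apply the results to power-free shifts.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A finite alphabet $\A$ and a list $\F$ of forbidden words determine a subshift $X$, made up of the biinfinite sequences in which no word of $\F$ occurs. When $X$ is a mixing shift of finite type, it has a unique measure of maximal entropy (MME), and that measure has strong mixing properties. In \cite{pavlov}, Pavlov showed that similar conclusions hold for any list, finite or not, whose sets $\F_n$ of $n$-letter words are small enough. Our purpose is to give a short proof of his main theorem.

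\begin{IntroA}[{\cite[Theorem 7.2]{pavlov}}]
Suppose that $\sum_{n\ge1} n^2|\F_n|(3/|\A|)^{n/3}<\frac1{36}$. Then $X$ has exactly one MME, and this measure has the K-property.
\end{IntroA}

The proof in \cite{pavlov} first bounds the number of $n$-letter words of $X$ by $Ce^{nh(X)}$. It then constructs a set of words which can be concatenated, shows that this set is large for every ergodic MME, and applies a specification-type criterion for uniqueness. The K-property is obtained by repeating the argument on $X\times X$ and invoking a theorem of Ledrappier \cite{ledrappier}. Our starting point is that all steps after the first become unnecessary if one pays attention to the value of $C$.

\begin{IntroB}
Let $X$ be a nonempty subshift with $|\LL_n(X)|\le Ce^{nh(X)}$ for all $n$, where $C<2$. Then $X$ has exactly one MME, and this measure has the K-property.
\end{IntroB}

The reason is that the tail $\sigma$-algebra of an MME can carry entropy at most $\log C$, whereas a second ergodic MME, or a nontrivial tail, would produce entropy at least $\log 2$. A small value of $C$ comes from the following estimate, whose short proof we include.

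\begin{IntroC}[Bui--Rosenfeld \cite{BR}]
Let $c>0$ satisfy $\sum_k|\F_k|c^k\le|\A|c-1$ and $\delta:=\sum_k(k-1)|\F_k|c^k<1$. Then $X\neq\varnothing$ and $|\LL_n(X)|\le(1-\delta)^{-1}e^{nh(X)}$ for all $n$.
\end{IntroC}

Together these give the following, of which Pavlov's theorem is a special case.

\begin{IntroD}
Suppose that some $c>0$ satisfies
\[
\sum_{k\ge1}|\F_k|c^k\le|\A|c-1\quad\text{and}\quad\sum_{k\ge1}(k-1)|\F_k|c^k<\frac12 .
\]
Then $X$ has exactly one MME, and this measure has the K-property. In particular, this holds if $\sum_{k\ge1}k|\F_k|(2/|\A|)^k<\frac12$.
\end{IntroD}

Pavlov asked whether the exponent $n/3$ in his hypothesis can be improved. Theorem~\ref{main} raises it to $n$, which is optimal (Remark~\ref{sharp}). With a little more work we show that the MME is Bernoulli, and we give direct proofs of the Gibbs bounds and of the general uniqueness criterion of \cite{pavlov}.

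\begin{remark}
We indicate which ideas are borrowed. The first inequality on $c$ is Miller's condition for nonemptiness \cite{miller}. The induction in Lemma~\ref{ratio} is taken from Rosenfeld \cite{rosenfeld} (see also Ochem \cite{ochem}), and its idea goes back to Golod and Shafarevich \cite{GS}. Theorem~\ref{count} and its proof are from \cite{BR}, which does not pursue the consequences for measures of maximal entropy. Lemma~\ref{tail} is a form of a principle familiar in information theory: the mutual information between past and future bounds the entropy of anything that both determine. See D\k{e}bowski \cite{debowski} for the case of the invariant $\sigma$-algebra.

What we add is the use of this principle with the threshold $C<2$, which we have not found in the literature. It replaces the specification arguments of \cite{bowen}, \cite{CT} and \cite{pavlov}. Climenhaga \cite{climenhaga}, who also uses specification, recently asked whether the estimates of \cite{BR} can be used to prove uniqueness for power-free shifts, and whether the MMEs of the power-free shifts he treats are Bernoulli. Theorem~\ref{powerfree} answers both questions positively.
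\end{remark}

Section~\ref{defs} collects definitions and standard facts. Theorem~\ref{criterion} is proved in Section~\ref{general}, Theorem~\ref{count} in Section~\ref{upper}, and Theorem~\ref{main} and Corollary~\ref{pavlov} in Section~\ref{final}. The proof of the main theorem is complete at that point. Section~\ref{further} contains the Bernoulli property, the Gibbs bounds and Pavlov's criterion, and Section~\ref{apps} treats power-free shifts.

\section{Definitions and preliminaries}\label{defs}

Throughout, $\A$ is a finite alphabet with $q=|\A|$ letters, and $\sigma$ is the left shift on $\A^{\Z}$. For a set $W$ of words we put $W_n=W\cap\A^n$. For $x\in\A^\Z$ and an interval $I\subset\Z$, we write $x_I$ for the restriction of $x$ to $I$. The cylinder of a word $w$ is $[w]=\{x: x_{[1,|w|]}=w\}$. Logarithms are natural.

\begin{definition}
Let $\F$ be a set of nonempty words. A word or sequence is \textbf{admissible} if it has no subword in $\F$, and the \textbf{subshift} $X=X(\A,\F)$ is the set of admissible points of $\A^\Z$. Its \textbf{language} $\LL(X)$ is the set of words occurring in points of $X$. We write $a_n$ for the number of admissible words of length $n$, with $a_0=1$ and $a_n=0$ for $n<0$.
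\end{definition}

\begin{definition}
The \textbf{topological entropy} of a nonempty subshift $X$ is
\[
h(X)=\lim_n\tfrac1n\log|\LL_n(X)|=\inf_n\tfrac1n\log|\LL_n(X)|.
\]
An \textbf{MME} is a $\sigma$-invariant Borel probability measure $\mu$ with $\mu(X)=1$ whose entropy $h(\mu)$ equals $h(X)$.
\end{definition}

\begin{definition}
Let $\mathcal K$ be the $\sigma$-algebra generated by $x_{[0,\infty)}$, so that $\sigma^{-n}\mathcal K$ is generated by $x_{[n,\infty)}$. The \textbf{tail} is $\T=\bigcap_{n\ge0}\sigma^{-n}\mathcal K$.
\end{definition}

We have $\mathcal K\subset\sigma\mathcal K$, and $\bigvee_n\sigma^n\mathcal K$ is the Borel $\sigma$-algebra. So if every set in $\T$ has $\mu$-measure $0$ or $1$, then $\mu$ has the \textbf{K-property} by definition.

Given an invariant $\mu$, we regard the $x_I$ as random variables and write $H$ for Shannon entropy. Besides Birkhoff's theorem, we use the following textbook facts; see \cite[Chapters 4 and 8]{walters}.

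\begin{enumerate}
\item[(a)] Conditional entropy obeys the chain rule, does not increase under further conditioning, and is continuous along monotone sequences of conditioning $\sigma$-algebras.
\item[(b)] $h(\mu)=H(x_0\mid x_{(0,\infty)})$. By the chain rule, $H(x_{[i,j]}\mid x_{(j,\infty)})=(j-i+1)h(\mu)$.
\item[(c)] The MMEs of a nonempty subshift form a nonempty convex set, and almost every ergodic component of an MME is an MME. Thus, if there is at most one ergodic MME, then there is exactly one MME and it is ergodic.
\end{enumerate}

An admissible word need not belong to $\LL(X)$, but it is well known that this does not affect the growth rate.

\begin{lemma}\label{local}
If $a_n>0$ for all $n\ge0$, then $X\ne\varnothing$ and $\frac1n\log a_n\to h(X)$.
\end{lemma}

\begin{proof}
Nonemptiness follows from compactness, and clearly $a_n\ge|\LL_n(X)|$. Fix $m$. By compactness again, there is an $r$ such that the central $m$ letters of every admissible word of length $m+2r$ form a word of $\LL_m(X)$. Apart from at most $2r+m$ letters at its ends, an admissible word is therefore a concatenation of words of $\LL_m(X)$. Hence $a_n\le q^{2r+m}|\LL_m(X)|^{n/m}$, and so $\limsup_n\frac1n\log a_n\le\frac1m\log|\LL_m(X)|$. Now let $m\to\infty$.
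\end{proof}

\section{A general argument for uniqueness of MME and the K-property}\label{general}

The results of this section apply to any nonempty subshift $X$.

\begin{lemma}\label{tail}
Suppose that $|\LL_n(X)|\le Ce^{nh(X)}$ for all $n$, and let $\mu$ be any MME. Then every finite partition $\xi$ into sets of $\T$ has $H(\xi)\le\log C$. In particular, some cell of $\xi$ has measure at least $1/C$.
\end{lemma}

\begin{proof}
For every $n$, the partition $\xi$ is measurable with respect to $x_{(n,\infty)}$. By (a) and (b),
\[
H(x_{[-n,n]}\mid\xi)\ge H(x_{[-n,n]}\mid x_{(n,\infty)})=(2n+1)h(X).
\]
The chain rule then gives
\begin{align*}
H(\xi)-H(\xi\mid x_{[-n,n]})&=H(x_{[-n,n]})-H(x_{[-n,n]}\mid\xi)\\
&\le\log|\LL_{2n+1}(X)|-(2n+1)h(X)\le\log C.
\end{align*}
As $n\to\infty$, the variables $x_{[-n,n]}$ generate the Borel $\sigma$-algebra, so $H(\xi\mid x_{[-n,n]})\to0$. The last assertion follows from $H(\xi)\ge-\log\max_{P\in\xi}\mu(P)$.
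\end{proof}

\begin{theorem}\label{criterion}
Let $X$ be a nonempty subshift with $|\LL_n(X)|\le Ce^{nh(X)}$ for all $n$, where $C<2$. Then $X$ has exactly one MME, and this measure has the K-property.
\end{theorem}

\begin{proof}
By Lemma~\ref{tail}, for any MME, every finite partition into tail sets has a cell of measure greater than $\frac12$.

Suppose that $\mu_1$ and $\mu_2$ are ergodic MMEs with $\mu_1([w])\ne\mu_2([w])$ for some word $w$. Let $B\in\T$ be the set of $x$ such that $w$ has limiting frequency $\mu_1([w])$ in $x_{[0,\infty)}$. By Birkhoff's theorem, $\mu_1(B)=1$ and $\mu_2(B)=0$. The MME $\frac12(\mu_1+\mu_2)$ then gives measure $\frac12$ to both $B$ and its complement, a contradiction. By (c), there is exactly one MME $\mu$, and it is ergodic.

Now let $B\in\T$ have $\mu(B)\le\frac12$. The tail sets $B,\sigma^{-1}B,\dots,\sigma^{-n}B$ generate a partition with a cell of measure greater than $\frac12$. This cell is too large to lie in any of these sets, so it is disjoint from all of them. Letting $n\to\infty$ gives $\mu(\bigcup_{i\ge0}\sigma^{-i}B)\le\frac12$, and ergodicity forces $\mu(B)=0$. Every tail set is thus null or has null complement, so $\mu$ has the K-property.
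\end{proof}

\begin{remark}
Both conclusions can fail for $C=2$. A disjoint union of two full shifts of equal entropy has two ergodic MMEs, and the MME of an orbit of period two is not K.
\end{remark}

\section{Upper bounds on word counts}\label{upper}

We return to $X=X(\A,\F)$. The two arguments in this section follow \cite{rosenfeld} and \cite{BR}.

\begin{lemma}\label{ratio}
If $c>0$ and $\sum_k|\F_k|c^k\le qc-1$, then $a_{n-j}\le c^ja_n$ for all $n,j\ge0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Assume the claim for $n$; it is enough to show that $a_n\le ca_{n+1}$. There are $qa_n$ ways to append a letter to an admissible word of length $n$. If the result is not admissible, then for some $k$ it consists of an admissible word of length $n+1-k$ followed by a word of $\F_k$. Therefore
\[
a_{n+1}\ge qa_n-\sum_k|\F_k|a_{n+1-k}\ge\Big(q-\sum_k|\F_k|c^{k-1}\Big)a_n\ge\frac{a_n}{c}.\qedhere
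\]
\end{proof}

\begin{theorem}\label{count}
Let $c>0$ satisfy $\sum_k|\F_k|c^k\le qc-1$ and $\delta:=\sum_k(k-1)|\F_k|c^k<1$. Then $X\ne\varnothing$ and $|\LL_n(X)|\le a_n\le(1-\delta)^{-1}e^{nh(X)}$ for all $n$.
\end{theorem}

\begin{proof}
Lemma~\ref{ratio} gives $a_n\ge c^{-n}>0$, so Lemma~\ref{local} applies. Let $u$ and $v$ be admissible words of lengths $m$ and $n$. If $uv$ is not admissible, then for some $1\le i<k$, the last $i$ letters of $u$ and the first $k-i$ letters of $v$ form a word of $\F_k$. What remains of $u$ and of $v$ is admissible, so by Lemma~\ref{ratio},
\[
a_ma_n-a_{m+n}\le\sum_k|\F_k|\sum_{i=1}^{k-1}a_{m-i}\,a_{n-(k-i)}\le\delta\,a_ma_n.
\]
Thus $a_{m+n}\ge(1-\delta)a_ma_n$, and by iteration $a_{jn}\ge((1-\delta)a_n)^j$ for all $j\ge1$. Taking $j$th roots and letting $j\to\infty$ gives $e^{nh(X)}\ge(1-\delta)a_n$.
\end{proof}

\section{Proving unique MME/K-property for small $\F$}\label{final}

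\begin{theorem}\label{main}
Suppose that some $c>0$ satisfies
\begin{equation}\label{hyp}
\sum_{k\ge1}|\F_k|c^k\le qc-1\quad\text{and}\quad\sum_{k\ge1}(k-1)|\F_k|c^k<\frac12 .
\end{equation}
Then $X$ has exactly one MME, and this measure has the K-property. In particular, this holds if $\sum_{k\ge1}k|\F_k|(2/q)^k<\frac12$.
\end{theorem}

\begin{proof}
Theorem~\ref{count} gives the hypothesis of Theorem~\ref{criterion} with $C=(1-\delta)^{-1}<2$. For the last assertion take $c=2/q$, so that $qc-1=1$.
\end{proof}

\begin{corollary}\label{pavlov}
Suppose that $\sum_{n\ge1} n^2|\F_n|(3/q)^{n/3}<\frac1{36}$. Then $X$ has exactly one MME, and this measure has the K-property.
\end{corollary}

\begin{proof}
If $q\le3$, the hypothesis forces $\F=\varnothing$. If $q>3$, then $(2/q)^n\le(3/q)^{n/3}$. In both cases $\sum_n n|\F_n|(2/q)^n<\frac1{36}$, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}\label{sharp}
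Let $q$ be even, split $\A$ into halves $\A'$ and $\A''$, and forbid the $q^2/4$ words $ab$ with $a\in\A'$ and $b\in\A''$. Then $|\LL_n(X)|=(n+1)(q/2)^n$, so the uniform Bernoulli measures on the two halves are both MMEs. For any fixed $s$, $K>0$ and $\theta>1$, the sum $\sum_n n^s|\F_n|(K/q)^{\theta n}$ is a constant multiple of $q^{2-2\theta}$, which tends to $0$ as $q\to\infty$. Hence no hypothesis of this form with $\theta>1$ implies uniqueness.
\end{remark}

\section{The Bernoulli property, Gibbs bounds, and larger constants}\label{further}

The three results of this section are independent of each other. We abbreviate $h=h(X)$.

\subsection{The Bernoulli property}

An invariant measure $\mu$ is \textbf{weak Bernoulli} if
\[
\Delta(M,g):=\sum_{u,v\in\A^M}\big|\mu(x_{[-M,0)}=u,\ x_{[g,g+M)}=v)-\mu([u])\mu([v])\big|
\]
tends to $0$ as $g\to\infty$, uniformly in $M$. By a theorem of Friedman and Ornstein \cite{FO}, such a measure is isomorphic to a Bernoulli shift. The argument below is a simple case of the known passage from finite mutual information to information regularity; see Bradley \cite{bradley}.

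\begin{theorem}\label{bernoulli}
Under the hypothesis of Theorem~\ref{criterion}, and so under that of Theorem~\ref{main}, the MME is weak Bernoulli.
\end{theorem}

\begin{proof}
Put $I(m,g)=H(x_{[-m,0)})-H(x_{[-m,0)}\mid x_{[g,\infty)})$ for $m\ge1$ and $g\ge0$. For $M>m$, the chain rule gives
\[
I(M,g)-I(m,g)=H(x_{[-M,-m)}\mid x_{[-m,0)})-H(x_{[-M,-m)}\mid x_{[-m,0)},x_{[g,\infty)}),
\]
which is nonnegative and is largest when $g=0$. By (b), $I(m,0)\le\log|\LL_m(X)|-mh\le\log C$. So $I(m,0)$ increases to a finite limit $E$, and for every $m$,
\[
\sup_M I(M,g)\le I(m,g)+E-I(m,0).
\]
For fixed $m$ we have $I(m,g)\to0$ as $g\to\infty$, because $\T$ is trivial. Letting $g\to\infty$ and then $m\to\infty$ shows that $\sup_MI(M,g)\to0$. Finally, the mutual information of $x_{[-M,0)}$ and $x_{[g,g+M)}$ is at most $I(M,g)$, so Pinsker's inequality gives $\Delta(M,g)\le\sqrt{2I(M,g)}$.
\end{proof}

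\subsection{Gibbs bounds}

Fix $r\ge2$. Following \cite{pavlov}, call a word \textbf{heavy} if it is a subword of some $t\in\F$ and has length at least $|t|/r$. Let $G$ be the set of nonempty words of $\LL(X)$ with no heavy prefix or suffix, where a word counts as a prefix of itself. The case $r=4$ of the next result contains \cite[Theorem 7.3]{pavlov}.

\begin{theorem}\label{gibbs}
Suppose that $\sum_k k^2|\F_k|(3/q)^{k/r}<\frac1{36}$. Then the unique MME $\mu$ satisfies $\mu(G_n)>\frac9{10}$ for every $n\ge1$, and
\[
\tfrac9{10}e^{-|w|h}\le\mu([w])\le\tfrac{11}{10}e^{-|w|h}\qquad\text{for all }w\in G.
\]
The upper bound holds for every word $w$.
\end{theorem}

\begin{proof}
If $q\le3$, then $\F=\varnothing$ and the claims are trivial. Otherwise put $c=2/q<1$ and $S=\sum_kk^2|\F_k|c^{k/r}<\frac1{36}$. Then \eqref{hyp} holds with $\delta\le S$, so $e^{nh}\le a_n\le Ce^{nh}$ with $C=\frac{36}{35}$. Also $e^{-h}\le c$, since $a_n\ge c^{-n}$.

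Fix a word $w$, and let $N$ be the number of pairs $(u,v)\in\A^i\times\A^j$ with $uwv$ admissible. Clearly $N\le a_ia_j$. Suppose now that $w\in G$, and that $u,v$ are admissible but $uwv$ is not. Then some $t\in\F_k$ occurs across one of the two ends of $w$, in one of at most $2k$ positions. The part of this occurrence inside $w$ is a prefix or suffix of $w$, so it has fewer than $k/r$ letters. Thus $t$ and its position prescribe a suffix of $u$ and a prefix of $v$ of total length at least $k-k/r\ge k/r$. By Lemma~\ref{ratio}, they account for at most $c^{k/r}a_ia_j$ pairs. Hence $N\ge(1-2S)a_ia_j$.

With $n=i+|w|+j$, it follows that the proportion $N/a_n$ of admissible $n$-letter words having $w$ after the first $i$ letters satisfies
\begin{equation}\label{prop}
\tfrac9{10}e^{-|w|h}\le\frac{1-2S}{C}e^{-|w|h}\le\frac N{a_n}\le C^2e^{-|w|h}\le\tfrac{11}{10}e^{-|w|h}.
\end{equation}
Only the lower bound required $w\in G$.

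For each admissible word of length $n$, choose a point $x\in\A^\Z$ in its cylinder. Let $\mu_n$ be the average of the point masses at $\sigma^ix$ over these $a_n$ points and over $0\le i<n$. By Misiurewicz's standard argument (see the proof of \cite[Theorem 8.6]{walters}), every weak-$*$ limit point of $(\mu_n)$ is invariant and has entropy at least $\lim\frac1n\log a_n=h$. It is supported on $X$, because $\mu_n([t])\le|t|/n$ for $t\in\F$. So $\mu_n\to\mu$, and averaging \eqref{prop} over $0\le i\le n-|w|$ gives the bounds on $\mu([w])$.

Finally, each $t\in\F_k$ has at most $k^2$ subwords of length at least $k/r$, and each of these has measure at most $\frac{11}{10}c^{k/r}$. A word of $\LL_n(X)\setminus G$ begins or ends with such a subword, so $1-\mu(G_n)\le2\cdot\frac{11}{10}S<\frac1{10}$.
\end{proof}

\subsection{Larger constants}

When $C\ge2$, uniqueness needs a further assumption, such as the one in \cite[Theorem 3.2]{pavlov}. We have not used that result, but we record a shorter proof. It keeps Pavlov's idea of gluing at many different places, and distinguishes the resulting words by a single frequency, which avoids the maximal ergodic theorem. Recall that a set of integers is \textbf{syndetic} if its gaps are bounded.

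\begin{theorem}\label{glue}
Let $X$ be a nonempty subshift with $|\LL_n(X)|\le Ce^{nh}$ for all $n$. Let $G\subset\LL(X)$ and $R\ge0$ be such that any $v,w\in G$ admit some $y\in\A^R$ with $vyw\in\LL(X)$. If, for each ergodic MME $\mu$, the numbers $\mu(G_n)$ are bounded away from $0$ along a syndetic set, then $X$ has exactly one MME.
\end{theorem}

\begin{proof}
If $\mu$ is an MME and $W\subset\LL_n(X)$ has measure $p>0$, then
\[
nh\le H(x_{[1,n]})\le\log2+p\log|W|+(1-p)\log(Ce^{nh}).
\]
Since $C\ge1$, this gives $|W|\ge(2C)^{-1/p}e^{nh}$, as in \cite[Theorem 3.1]{pavlov}.

Suppose that $\mu_1,\mu_2$ are ergodic MMEs with $\mu_1([z])\ne\mu_2([z])$ for some word $z$. By the hypothesis and Birkhoff's theorem, there are $\epsilon>0$ and $N$ with the following property. For $i=1,2$ and all large $n$, there is a set $W_i(n)\subset G$ of words of a common length in $[n,n+N)$, of $\mu_i$-measure at least $\epsilon$, in each of which $z$ has frequency $\mu_i([z])+o(1)$, uniformly as $n\to\infty$. Then $|W_i(n)|\ge\eta e^{nh}$, where $\eta=(2C)^{-1/\epsilon}$.

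Fix $K$. For $0<j<K$, glue each word of $W_1(jn)$ to each word of $W_2((K-j)n)$, and extend to the right within $\LL(X)$ to length $Kn+2N+R$. This yields at least $\eta^2e^{Knh}$ distinct words, in which $z$ has frequency
\[
\tfrac jK\mu_1([z])+\big(1-\tfrac jK\big)\mu_2([z])+o(1).
\]
For large $n$ these $K-1$ families are disjoint, so $(K-1)\eta^2\le Ce^{(2N+R)h}$. This is false for large $K$, and (c) completes the proof.
\end{proof}

\section{Applications}\label{apps}

For $\beta>1$, the \textbf{$\beta$-free shift} on $q$ letters forbids, for each $\ell\ge1$ and $v\in\A^\ell$, the prefix of $vvv\ldots$ of length $n_\ell=\lceil\beta\ell\rceil$. The \textbf{$\beta^+$-free shift} is defined in the same way with $n_\ell=\lfloor\beta\ell\rfloor+1$. Climenhaga \cite{climenhaga} proved that both have a unique MME when $q\ge2$ and $\beta>12$. He also records Pavlov's deduction of uniqueness and the K-property from Corollary~\ref{pavlov} when $\beta>3$ and $q$ is large.

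\begin{theorem}\label{powerfree}
The $\beta$-free and $\beta^+$-free shifts on $q$ letters each have exactly one MME, and this measure is Bernoulli, in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta\ge10$ and $q\ge2$;
\item[(ii)] $\beta\ge2$ and $q\ge8$;
\item[(iii)] $\beta>1$ and $q$ is sufficiently large in terms of $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{main} and \ref{bernoulli}, it suffices to verify \eqref{hyp}. The two sums there are at most $S_1=\sum_\ell q^\ell c^{n_\ell}$ and $S_2=\sum_\ell(n_\ell-1)q^\ell c^{n_\ell}$, and $\beta\ell\le n_\ell\le(\beta+1)\ell$.

(i) Take $c=4/(3q)\le\frac23$. Then $qc^{10}\le2(\frac23)^{10}<\frac1{28}$, and $nc^n$ is nonincreasing for $n\ge2$. So $S_1<\frac1{27}<qc-1$ and $S_2\le\sum_\ell10\ell\cdot28^{-\ell}=\frac{280}{729}<\frac12$.

(ii) Take $c=(5q)^{-1/2}$. Then $qc^2=\frac15$, and $(n-1)c^n$ is nonincreasing for $n\ge2$. So $S_1\le\frac14<\sqrt{8/5}-1\le qc-1$ and $S_2\le\sum_\ell(2\ell-1)5^{-\ell}=\frac38$.

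(iii) Take $c=2/q$, so that $qc-1=1$. For $q\ge2$, both sums are at most $(\beta+1)\sum_\ell\ell\,(2^\beta q^{1-\beta})^\ell$, which tends to $0$ as $q\to\infty$.
\end{proof}

\end{document}
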